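\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Lifespan estimates with space dependent damping]{A short proof of the lifespan estimates for semilinear wave equations with space dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the blow-up theorem and the lifespan estimates of Lai, Liu, Tu and Wang for semilinear wave equations with scattering damping, up to and including the Strauss exponent. At the critical power we test against a self-similar solution of the \emph{undamped} equation, cut off at both ends in logarithmic time. The damping is then an error term, and H\"older's inequality gives the exponential bound directly. No uniform family of eigenfunctions and no nonlinear differential inequality for the solution are needed. We also recover their estimates for critical damping and potential, and show that their supplementary assertion on $L^n$ damping requires a correction.
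\end{abstract}

\maketitle

\section{Introduction}

This paper is about upper bounds for the lifespan of solutions to
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+D(x)u_t+V(x)u=|u|^p,\quad (t,x)\in(0,T)\times\R^n,\\
&u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x),
\end{aligned}
\right.
\end{equation}
with $n\ge2$, $p>1$ and $\e>0$. The data $f,g\in C_c^\infty(\R^n)$ are nonnegative, not both zero, and supported in $B_R=\{|x|\le R\}$. Our aim is to simplify the proof of the main theorem of Lai--Liu--Tu--Wang \cite[Theorem 1.2]{LLTW}, and we use their notion of solution.

\begin{defn}\label{def}
An energy solution on $[0,T]$ is a function
$u\in C([0,T];H^1)\cap C^1([0,T];L^2)\cap L^p((0,T)\times\R^n)$
with the given data, with $u(t)$ supported in $B_{t+R}$, and such that
\begin{align*}
\int_0^T\!\!\int|u|^p\Psi\,dx\,dt={}&\Big[\int(u_t+Du)\Psi\,dx\Big]_{t=0}^T\\
&+\int_0^T\!\!\int\big(\nabla u\cdot\nabla\Psi-u_t\Psi_t-Du\Psi_t+Vu\Psi\big)\,dx\,dt
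\end{align*}
for all $\Psi\in C^0_tH^1_{loc}\cap C^1_tL^2_{loc}$. If $n=2$, one also requires that $V\Psi$, $D\Psi_t$ and $D\Psi(0)$ lie in $L^s_{loc}$ for some $s>1$. The lifespan $T_\e$ is the supremum of such $T$.
\end{defn}

We describe the earlier work and the results in two settings.

\medskip
\noindent{\bf (I) Scattering damping, $V=0$}
\medskip

For $D=0$ the critical power is the Strauss exponent $p_S(n)$, the positive root of
\[
\gamma(p,n):=2+(n+1)p-(n-1)p^2 .
\]
Blow-up goes back to John \cite{John}, and the critical case in high dimensions is due to Yordanov--Zhang \cite{YZ} and Zhou \cite{Zhou}. Takamura--Wakasa \cite{TW} found the sharp critical lifespan bound in those dimensions. Shorter proofs were given by Zhou--Han \cite{ZH} and Ikeda--Sobajima--Wakasa \cite{ISW}.

For $0\le D\le\mu(1+|x|)^{-\beta}$, Lai--Tu \cite{LT} treated $\beta>2$ and $n\ge3$. The full range $\beta>1$, $n\ge2$ was reached in \cite{LLTW}, where the coefficients are radial throughout. At $p=p_S(n)$, Ikeda--Tu--Wang \cite{ITW} recently removed the symmetry and allowed a short range potential. For global existence above $p_S(n)$, see Metcalfe--Wang \cite{MW} and Adamson--Metcalfe--Wang \cite{AMW}.

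\begin{thm}\label{thm1}
Let $n\ge2$, $V=0$ and $D\in C(\R^n)$.

{\rm(i)} Let $0\le D(x)\le\mu(1+|x|)^{-\beta}$ with $\beta>1$, and let $1<p\le p_S(n)$. Then $T_\e<\infty$ for every $\e>0$, and for $0<\e\le1$,
\begin{equation}\label{life}
T_\e\le
\begin{cases}
C\e^{-2p(p-1)/\gamma_0(p)},&1<p\le\frac n{n-1},\\
C\e^{-2p(p-1)/\gamma(p,n)},&\frac n{n-1}\le p<p_S(n),\\
\exp\big(C\e^{-p(p-1)}\big),&p=p_S(n),
\end{cases}
\end{equation}
where $\gamma_0(p)=2+2n(p-1)-(n-1)p(p-1)$.

{\rm(ii)} Let $D\in L^n\cap L^\infty(\R^n)$ be radial, of any sign, and let $1<p<p_S(n)$. Then $T_\e<\infty$ for every $\e>0$, and for every $\delta>0$,
\begin{equation}\label{life2}
T_\e\le C_\delta\,\e^{-2p(p-1)/\gamma(p,n)-\delta},\qquad 0<\e\le1 .
\end{equation}
If $\sup_r\int_0^rD(s)\,ds<\infty$, one can take $\delta=0$.
\end{thm}

Part (i) is the main assertion of \cite[Theorem 1.2]{LLTW}, with neither symmetry nor H\"older continuity assumed. That theorem adds that the first two lines of \eqref{life} hold for the dampings in (ii). Since $\gamma(p,n)-\gamma_0(p)=2n-2(n-1)p$, the bound \eqref{life2} proves and improves this for $p<n/(n-1)$. For $p\ge n/(n-1)$ we obtain it when $\int_0^rD$ is bounded above. This covers $D\in L^1(dr)$, which the proof in \cite{LLTW} uses through its Lemma 2.4. Without some such condition the assertion is false.

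\begin{prop}\label{prop}
Let $n=3$, $p=(1+\sqrt5)/2$, $V=0$, and let $f,g$ be radial. Take
\[
D(x)=\frac1{(e+|x|)\ln(e+|x|)}\in L^3\cap L^\infty(\R^3).
\]
Then $\frac32<p<p_S(3)$, but $\e^{2p(p-1)/\gamma(p,3)}T_\e\to\infty$ as $\e\to0$.
\end{prop}

\medskip
\noindent{\bf (II) Damping and potential of critical size}
\medskip

Scale invariant coefficients were studied by Ikeda--Sobajima \cite{IS} and Dai--Kubo--Sobajima \cite{DKS}. Theorems 1.3 and 1.5 of \cite{LLTW} give subcritical results for general coefficients of this size, and we reprove them together. Let $D,V\in C(0,\infty)$ be radial, with $V\ge0$ and $D+V\ge-1$. Assume, for constants $v_0,v_\infty\ge0$, $d_0,d_\infty\in\R$ and $\theta\in[0,2]$:
\begin{enumerate}
\item[{\bf 1.}] $rV-v_0/r$ and $rD-d_0/r$ are in $L^1(0,1)$, and $D=O(r^{\theta-2})$ as $r\to0$.
\item[{\bf 2.}] $rV-v_\infty/r$ and $D-d_\infty/r$ are in $L^1(1,\infty)$, and $D=O(1/r)$ as $r\to\infty$.
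\item[{\bf 3.}] In dimension $n=2$ only: near $0$, $rV$ is bounded if $v_0=0$, and $r(V+D)$ is bounded if $v_0+d_0=0$. If $v_\infty=0$, then $V\not\equiv0$ and $rV\ln r\in L^1(1,\infty)$.
\end{enumerate}
Let $\rho(v)$ be the larger root of $\rho(\rho+n-2)=v$. Put $\rho_0=\rho(v_0)$, $\rho_1=\rho(v_0+d_0)$, $N=n+\rho(v_\infty)$ and $m=n+d_\infty$. In the notation of \cite{LLTW}, let
\[
p_1=\frac{n+\rho_0}{n+\rho_1+\theta-2},\quad
p_2=\frac{n+\rho_0}{n+\rho_0+\theta-2},\quad
p_4=\frac{n+\rho_1}{n+\rho_1+\theta-2},
\]
and $p_0=\max(p_1,p_2)$. Finally let $\ell(r)=\ln(2+r)$ if $n=2$ and $v_\infty=0$, let $\ell=1$ otherwise, and set
\[
F(T)=T^{1-p'}\int_1^T\ell(r)\,r^{N-1-p'}\,dr,\qquad p'=\frac p{p-1}.
\]

\begin{thm}\label{thm2}
Assume {\bf 1--3}, $p_0<\infty$ and $f=0$. For $2\le T<T_\e/2$,
\begin{align}
\e&\le CF(T)&&\text{if }p>p_2,\label{a}\\
\e^p\ell(T)\,T^{N-(m-1)p/2}&\le CF(T)&&\text{if }p>p_0,\label{b}\\
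\e&\le CT^{(m+1)/2-p'}&&\text{if }p>p_4.\label{c}
\end{align}
In particular $T_\e<\infty$ for $p_0<p<\max\big(p_S(m),\frac{N+1}{N-1}\big)$, where $p_S(m)=\infty$ if $m\le1$.
\end{thm}

According as $p'>N$, $p'=N$ or $p'<N$, the function $F(T)$ is comparable to $T^{1-p'}$, $T^{1-p'}\ell(T)\ln T$ or $T^{N+1-2p'}\ell(T)$. Solving \eqref{a}, \eqref{b} and \eqref{c} for $T$ therefore gives lines 1--3, lines 4--6 and line 7 of the table in \cite[Theorem 1.5]{LLTW}. Their Theorem 1.3 is the case $v_0=d_0=v_\infty=0$, $\theta=2$. For $n=2$, our condition $rV\ln r\in L^1$ is stronger than the condition $rV\in L^1$ stated there, but weaker than the decay used in its proof \cite[Lemma 2.2]{LLTW}.

\medskip
We now explain the strategy. At the critical power, \cite{LLTW} and \cite{ITW} build an exact solution of the damped dual equation out of solutions of $\Delta\phi_\la=(\la^2+\la D)\phi_\la$. This requires two-sided bounds that are uniform as $\la\to0$, and these are the hardest part of both papers. The lifespan is then extracted in \cite{LLTW} from a nonlinear differential inequality, as in \cite{ISW}.

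Our observation is that a test function supported in $T^{1/8}\le t\le T$ need not solve the damped equation. On this time interval, the error caused by the damping is no larger than the error caused by a cutoff in the variable $\ln t/\ln T$. So an average of free plane waves suffices, and the cutoff also replaces the differential inequality. One eigenfunction is still needed, for one fixed $\la$, and only an upper bound on its growth is used.

The separate tools are known. The lower bound in Section \ref{sec:low} is that of \cite{YZ}, in the form used in \cite{ISW,LLTW}, and the subcritical scheme comes from the latter two papers. Self-similar free waves are used as test functions in \cite{Zhou,ZH,ISW}. Logarithmic cutoffs are classical in the test function method \cite{MP}, and Maeder-Wolland--Takamura \cite{MT} recently used a one-sided one for the nonlinearity $|\nabla u|^p$. The Riccati inequality in Section \ref{sec:ric} is the easy half of an argument in \cite{ITW}, where it is used to reprove a lemma of Liu--Wang \cite{LW}. The comparison in Section \ref{sec:comp} is also from \cite{ITW}.

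\subsubsection*{Outline}
Section \ref{sec:ell} states the elliptic lemmas and Section \ref{sec:pf} proves them. The whole proof of Theorem \ref{thm1} consists of Sections \ref{sec:ric}, \ref{sec:comp} and \ref{sec:main}. Theorem \ref{thm2} is proved in Section \ref{sec:pot} and Proposition \ref{prop} in Section \ref{sec:ex}.

\subsubsection*{Notations}
We write $r=|x|$ and $\tau=t+R+1$, so that $r\le\tau-1$ on the support of $u$. The constants in $\lesssim$, $\gtrsim$ and $\simeq$ do not depend on $\e$ or $T$. The symbol $\iint$ denotes integration over the cone $\{0<t<T,\ r\le t+R\}$.

\section{Solutions to the elliptic problems}\label{sec:ell}

\subsection{Eigenfunction for the damping}

\begin{lem}\label{lem1}
Let $D$ be radial, bounded and continuous, and let $\la=1+\|D\|_\infty$. Then
\begin{equation}\label{eig}
\Delta\phi=(\la^2+\la D)\phi
\end{equation}
has a solution $\phi\in C^2(\R^n)$ with
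\[
1\le\phi\lesssim(1+r)^{-\frac{n-1}2}\exp\Big(\la r+\frac12\int_0^rD(s)\,ds\Big).
\]
\end{lem}

The next lemma is needed only when $D$ is not radial.

\begin{lem}\label{lem2}
Let $D$ be as in Theorem \ref{thm1}{\rm(i)} and let $\la=1+\mu$. On every ball $B$ centered at $0$, equation \eqref{eig} has a weak solution $\phi\in H^1(B)$ with $1\le\phi\le C(1+r)^{-(n-1)/2}e^{\la r}$, where $C$ does not depend on $B$.
\end{lem}

\subsection{Eigenfunctions in the presence of a potential}

The last lemma is used only for Theorem \ref{thm2}.

\begin{lem}\label{lem3}
Under {\bf 1--3} there are positive radial solutions $\phi_0,\phi_1\in H^1_{loc}$ of $\Delta\phi_0=V\phi_0$ and $\Delta\phi_1=(1+D+V)\phi_1$. They satisfy $\phi_j\simeq r^{\rho_j}$ and $|\phi_j'|\lesssim r^{\rho_j-1}$ for $r\le1$, and
\[
\phi_0\simeq\ell(r)\,r^{\rho(v_\infty)},\qquad \phi_1\lesssim r^{-\frac{n-1-d_\infty}2}e^r\qquad\text{for }r\ge1 .
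\]
\end{lem}

\section{Proof of Lemmas \ref{lem1}--\ref{lem3}}\label{sec:pf}

\subsection{Proof of Lemma \ref{lem1}}\label{sec:ric}
Let $Q=\la^2+\la D>0$. Picard iteration for the Volterra equation
\begin{equation}\label{volt}
\phi(r)=1+\int_0^rs^{1-n}\int_0^s\sigma^{n-1}Q(\sigma)\phi(\sigma)\,d\sigma\,ds
\end{equation}
gives a radial $C^2$ solution of $\Delta\phi=Q\phi$ with $\phi\ge1$ and $\phi'\ge0$. Put $y=r^{(n-1)/2}\phi$ and $z=y'/y\ge0$. Then
\[
z'+z^2=Q+\frac{(n-1)(n-3)}{4r^2}.
\]
Insert $z^2\ge2\la z-\la^2$, integrate over $[1,r]$, and discard $z(r)\ge0$. This gives $2\la\ln y(r)\le C+\int_1^r(\la^2+Q)$, that is,
\begin{equation}\label{ric}
\phi(r)\lesssim r^{-\frac{n-1}2}\exp\Big(\la r+\frac1{2\la}\int_1^r(Q-\la^2)\,ds\Big),\qquad r\ge1 .
\end{equation}
Since $Q-\la^2=\la D$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem2}}\label{sec:comp}
Let $\phi_*$ be given by Lemma \ref{lem1} for $D_*=\mu(1+r)^{-\beta}$. The function $\Phi(x)=\int_{\Sp^{n-1}}e^{\la x\cdot\omega}d\omega$ solves $\Delta\Phi=\la^2\Phi$, and
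\[
\Phi=c\,e^{\la r}\int_0^\pi e^{-2\la r\sin^2(\vartheta/2)}\sin^{n-2}\vartheta\,d\vartheta\simeq(1+r)^{-\frac{n-1}2}e^{\la r}.
\]
As $\beta>1$, we have $1\le\phi_*\le C\Phi$. For $H=-\Delta+\la^2+\la D$, the inequalities $0\le D\le D_*$ give $H\phi_*\le0\le H\Phi$. By the Lax--Milgram theorem we can solve $H\phi=0$ in $B$ with $\phi=\phi_*$ on $\pa B$. The weak maximum principle gives $\phi_*\le\phi\le C\Phi$. \qed

\subsection{Proof of Lemma \ref{lem3}}
Let $Q\ge0$ be either $V$ or $1+D+V$. Write $Q=v/r^2+W$ with $rW\in L^1(0,1)$, and put $\rho=\rho(v)$ and $k=n+2\rho$. We take $\phi=r^\rho h$, where $h$ solves \eqref{volt} with $(n,Q)$ replaced by $(k,W)$. On $(0,1)$ the kernel of that equation is bounded by $C\sigma|W(\sigma)|$ if $k>2$, and by $\sigma|W(\sigma)\ln\sigma|$ if $k=2$. It is integrable in both cases, by {\bf 1} and {\bf 3}. So the iteration converges, with $h\to1$ and $rh'\to0$ as $r\to0$.

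It follows that $r^{n-1}\phi'=\int_0^rs^{n-1}Q\phi\,ds$. Thus $\phi$ stays positive and nondecreasing, and $\Delta\phi=Q\phi$ holds weakly across the origin. Also $\int_0^1r^{n-1}\phi'^2\,dr\le\phi'(1)\phi(1)$, so $\phi\in H^1_{loc}$. The derivation of \eqref{ric} used only $\phi>0$ and $\phi'\ge0$, and with $\la=1$ it gives the bound for $\phi_1$.

For $\phi_0$ on $r\ge1$, now let $\rho=\rho(v_\infty)$, $a=n-2+\rho$ and $Y=r\phi_0'+a\phi_0$. Then
\[
rY'=\rho Y+(r^2V-v_\infty)\phi_0 .
\]
If $a>0$, then $\phi_0\le Y/a$, so $(\ln Y)'-\rho/r$ is integrable and $Y\simeq r^\rho$. Integrating $(r^a\phi_0)'=r^{a-1}Y$ gives $\phi_0\simeq r^\rho$. If $a=0$, then $n=2$, $v_\infty=0$, and $Y=r\phi_0'$ is nondecreasing and eventually positive. For large $r$ we get $\phi_0\lesssim Y\ln r$, hence $(\ln Y)'\lesssim rV\ln r$. So $Y\simeq1$ and $\phi_0\simeq\ln r$ there. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec:main}

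\subsection{Test function method}
Let $u$ be an energy solution on $[0,T]$, and let $\PP=\pa_t^2-\Delta-D\pa_t+V$. In this section $V=0$. Only the values of a test function near the cone matter. If $\Psi=\Psi_t=0$ at $t=T$, integration by parts in Definition \ref{def} gives
\begin{equation}\label{id}
\iint|u|^p\Psi+\e\int\big((g+Df)\Psi-f\Psi_t\big)\big|_{t=0}\,dx=\iint u\,\PP\Psi .
\end{equation}
If $\Psi\ge0$ is bounded and vanishes near $t=0$ as well, the data term is absent, and H\"older's inequality shows that
\begin{equation}\label{test}
|\PP\Psi|\le K\Psi^{1/p}\ \text{ on the cone}\quad\Longrightarrow\quad\iint|u|^p\Psi\le\iint K^{p'} .
\end{equation}

Fix $C^2$ cutoffs $\eta,\zeta:\R\to[0,1]$. The first equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. The second equals $1$ on $[\frac14,\frac34]$ and is supported in $(\frac18,\frac78)$. By taking $2p'$-th powers of smooth cutoffs, we arrange that $|\eta'|+|\eta''|\lesssim\eta^{1/p}$ and $|\zeta'|+|\zeta''|\lesssim\zeta^{1/p}$.

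Since $1\le\tau/(1+r)\le\tau-r$ on the cone, for $c>0$ and $\alpha\in\R$ we have
\begin{equation}\label{el}
\int_0^{t+R}(1+r)^\alpha e^{-c(t-r)}\,dr\lesssim\tau^\alpha .
\end{equation}

\subsection{Lower bound}\label{sec:low}
In case (i), take $\la$ and $\phi$ from Lemma \ref{lem2} with $B=B_{T+R+1}$, and set $A(T)=0$. In case (ii), take them from Lemma \ref{lem1}, and set $A(T)=\max_{r\le T+R}\int_0^rD$. For $\Psi=\eta(t/T)e^{-\la t}\phi$,
\[
\PP\Psi=\big(T^{-2}\eta''-(2\la+D)T^{-1}\eta'\big)e^{-\la t}\phi .
\]
The data term in \eqref{id} is $\e\int(g+(\la+D)f)\phi\ge\e\int(f+g)$. By H\"older's inequality and \eqref{el}, for $T\ge1$,
\[
\e T\lesssim\int_{T/2}^T\!\int|u|e^{-\la t}\phi\,dx\,dt\lesssim e^{A(T)/2}\,T^{\frac n{p'}-\frac{n-1}2}\Big(\int_{T/2}^T\!\int|u|^p\,dx\,dt\Big)^{1/p}.
\]
Therefore
\begin{equation}\label{low}
\int_{T/2}^T\!\int|u|^p\,dx\,dt\gtrsim\e^pe^{-pA(T)/2}\,T^{\,n-\frac{n-1}2p},\qquad1\le T<T_\e .
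\end{equation}

\subsection{Subcritical case}
Let $p<p_S(n)$ and $2\le T<T_\e$. In case (i), apply \eqref{test} to $\Psi=\zeta(t/T)$, with $K\lesssim T^{-2}+T^{-1}|D|$. Since $D\in L^n\cap L^\infty$, we have $\int_{B_{T+R}}|D|^{p'}\lesssim\max(T^{n-p'},1)$. Together with \eqref{low} at time $2T/3$, this gives
\[
\e^pT^{\,n-\frac{n-1}2p}\lesssim\int_{T/3}^{2T/3}\!\!\int|u|^p\,dx\,dt\lesssim\max\big(T^{n+1-2p'},T^{1-p'}\big).
\]
This says that $\e^pT^{\gamma(p,n)/(2(p-1))}\lesssim1$ if $p'\le n$, and $\e^pT^{\gamma_0(p)/(2(p-1))}\lesssim1$ if $p'\ge n$. These are the first two lines of \eqref{life}.

In case (ii) we shift the cutoff by a solution of $\Delta w=-D$. Such functions are familiar as weights for damped waves \cite{TY}. Let $w(0)=0$ and $w'(r)=-r^{1-n}\int_0^rs^{n-1}D\,ds$. Then $w'$ is bounded. By H\"older's inequality, $\limsup_{r\to\infty}|w'|\lesssim\|D\|_{L^n(|x|>r_0)}$ for every $r_0$, so $w'\to0$. Hence $|w|\le T/12$ on $B_{T+R}$ for large $T$.

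On the cone, $\Psi=\zeta((t+w)/T)$ then vanishes near $t=0$ and $t=T$, equals $1$ for $T/3\le t\le2T/3$, and satisfies $\PP\Psi=T^{-2}(1-|\nabla w|^2)\zeta''$. So \eqref{test} applies with $K\lesssim T^{-2}$, and \eqref{low} gives
\[
\e^pT^{\gamma(p,n)/(2(p-1))}\lesssim e^{pA(T)/2}.
\]
Finally, $\int_1^r|D|\,ds\lesssim\|D\|_{L^n}(\ln r)^{1-1/n}$, so the right side grows more slowly than any positive power of $T$. It is bounded if $\sup_r\int_0^rD<\infty$. This proves (ii).

\subsection{Critical case}
Assume (i) and let $p=p_S(n)$. The equation $\gamma(p,n)=0$ gives
\begin{equation}\label{q}
q:=\frac{n-1}2-\frac1p=n-\frac{n-1}2p=n+1-2p'.
\end{equation}
Since $p>\frac{n+1}{n-1}$, we have $q>0$ and $p'<n$. Decreasing $\beta>1$ if necessary, we assume $\beta p'<n$.

\subsubsection{Estimates of the test function}
For $r<\tau$ let
\[
b(t,x)=\int_{\Sp^{n-1}}(\tau-x\cdot\omega)^{-q}\,d\omega .
\]
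As an average of plane waves, $b$ solves $b_{tt}=\Delta b$. Since $0<\tau-x\cdot\omega\le2\tau$,
\begin{equation}\label{b1}
\tau^{-q}\lesssim b\lesssim\tau|b_t| .
\end{equation}
If $\vartheta$ is the angle between $x$ and $\omega$, then $\tau-x\cdot\omega$ is at least $\tau-r$ and at least $\tau\sin^2(\vartheta/2)$. Hence
\[
|b_t|\lesssim\int_0^\infty\frac{\vartheta^{n-2}\,d\vartheta}{(\tau-r+\tau\vartheta^2)^{q+1}}=C\tau^{-\frac{n-1}2}(\tau-r)^{-\frac1{p'}},
\]
where the integral converges because $q+1=\frac{n-1}2+\frac1{p'}$. By \eqref{q} and \eqref{b1},
\begin{equation}\label{b2}
\big(|b_t|\,b^{-1/p}\big)^{p'}\lesssim\frac{\tau^{p'-n}}{\tau-r}.
\end{equation}

\subsubsection{Proof of the lifespan bound}
Let $T<T_\e$ with $L:=\ln T\ge2$, and take
\[
\Psi=h(t)\,b(t,x),\qquad h(t)=\zeta\Big(\frac{\ln t}L\Big).
\]
On the support of $h$ we have $T^{1/8}\le t\le T$, $t\simeq\tau$, and $|h'|+\tau|h''|\lesssim h^{1/p}/(\tau L)$. Moreover $\tau^{\beta-1}\ge T^{(\beta-1)/8}\gtrsim L$ there, so
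\[
|D|\le\mu r^{-\beta}\lesssim\frac1{\tau L}\Big(\frac\tau r\Big)^\beta .
\]
Using \eqref{b1} and $r\le\tau$, we find
\[
|\PP\Psi|=\big|h''b+2h'b_t-D(h'b+hb_t)\big|\lesssim\frac1{\tau L}\Big(\frac\tau r\Big)^\beta|b_t|\,b^{-1/p}\,\Psi^{1/p}.
\]
Now \eqref{test}, \eqref{b2} and the substitution $r=\tau s$ give
\[
\iint|u|^p\Psi\lesssim L^{-p'}\int_1^T\int_0^{1-1/\tau}\frac{s^{\,n-1-\beta p'}}{1-s}\,ds\,\frac{dt}\tau\lesssim L^{-p'}\int_1^T\frac{\ln\tau}\tau\,dt\lesssim L^{2-p'}.
\]

On the other hand, $h=1$ on $[T^{1/4},T^{3/4}]$, which contains $\gtrsim L$ nonoverlapping intervals $[S/2,S]$. By \eqref{low}, \eqref{b1} and \eqref{q}, each of them contributes at least $c\,\e^pS^{\,n-(n-1)p/2-q}=c\,\e^p$ to $\iint|u|^p\Psi$. Hence
\[
\e^pL\lesssim L^{2-p'},\qquad\text{that is,}\qquad\ln T\lesssim\e^{-p(p-1)} .
\]
This is the last line of \eqref{life}. No step required $\e$ to be small, so $T_\e<\infty$ for every $\e>0$ in all cases. \qed

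\section{Proof of Theorem \ref{thm2}}\label{sec:pot}

\subsection{The test functions}
For $j=0,1$ let $\Psi_j=\eta(t/T)e^{-jt}\phi_j$, with $\phi_j$ from Lemma \ref{lem3}. Then $\PP\Psi_j$ is supported in $T/2\le t\le T$, and
\[
|\PP\Psi_j|\lesssim T^{-1}\big(T^{-1}+j+|D|\big)\,\eta^{1/p}e^{-jt}\phi_j .
\]

We check that \eqref{id} holds for $\Psi_j$. If $n\ge3$ or $\rho_j>0$, multiply $\Psi_j$ by $1-\eta(r/\delta)$ and let $\delta\to0$. By the Sobolev embedding, $\int_{B_\delta}|u|\lesssim_u\delta^{(n+2)/2-\kappa}$ for every $\kappa>0$. So the extra terms are $O(\delta^{\rho_j+(n-2)/2-\kappa})$ and tend to zero. The same bound shows that $uD\phi_j$ is integrable. If $n=2$ and $\rho_j=0$, then $p_0<\infty$ forces $\theta>0$. By {\bf 3}, both $D$ and $V$ are then in $L^s_{loc}$ for some $s>1$, and $\Psi_j$ is admissible as it stands.

\subsection{The three inequalities}
Since $f=0$, the data term in \eqref{id} is a positive multiple of $\e$. For $\Psi_0$, Young's inequality gives
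\begin{equation}\label{up}
\e+\int_0^{T/2}\!\!\int|u|^p\phi_0\,dx\,dt\lesssim T^{1-p'}\int_{B_{T+R}}(T^{-1}+|D|)^{p'}\phi_0\,dx\lesssim F(T).
\end{equation}
Here the integral converges at the origin because $p>p_2$. This proves \eqref{a}.

For $\Psi_1$, Young's inequality and \eqref{el} give, when $p>p_4$,
\[
\e\lesssim T^{-p'}\int_{T/2}^T\!\int_{B_{t+R}}(1+|D|)^{p'}e^{-t}\phi_1\,dx\,dt\lesssim T^{\frac{m+1}2-p'},
\]
which is \eqref{c}. If instead we apply H\"older's inequality with the weight $\phi_0$, we get
\[
(\e T)^p\lesssim\int_{T/2}^T\!\int|u|^p\phi_0\,dx\,dt\cdot\Big(\int_{T/2}^T\!\int_{B_{t+R}}\big((1+|D|)e^{-t}\phi_1\big)^{p'}\phi_0^{1-p'}dx\,dt\Big)^{p-1}.
\]
The last integral converges at the origin when $p>p_1$. The bound \eqref{el} holds, for the same reason as before, with a power of $\ell$ inserted on both sides. So that integral is $\lesssim T^{\,n-p'(n-1-d_\infty)/2}\phi_0(T)^{1-p'}$. Combining this with \eqref{up} at time $2T$ proves \eqref{b}.

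If $p<\frac{N+1}{N-1}$, then $F(T)\to0$, so \eqref{a} bounds $T$. Otherwise $p'<N$, and \eqref{b} reads $\e^pT^{\gamma(p,m)/(2(p-1))}\lesssim1$. This bounds $T$ when $p<p_S(m)$. \qed

\section{Proof of Proposition \ref{prop}}\label{sec:ex}

Here $p^2=p+1$, so $2p(p-1)/\gamma(p,3)=p-1$. Since $p\le3$, the standard local theory in $H^1\times L^2$ gives a radial energy solution, which continues as long as its energy is bounded. In this section $\|\cdot\|_s$ is the norm of $L^s((0,\infty),dr)$.

\subsection{An $L^p$ estimate}
The function $v=ru$ satisfies $v_{tt}-v_{rr}+Dv_t=r^{1-p}|v|^p$ and $v(t,0)=0$. Put
\[
j=\int_r^\infty(v_t+Dv)\,d\sigma,\qquad G=\int_r^\infty\sigma^{1-p}|v|^p\,d\sigma,\qquad a_\pm=j\pm v .
\]
Then $a=(a_+,a_-)$ solves a system of Goldstein--Kac type,
\begin{equation}\label{sys}
(\pa_t\pm\pa_r)a_\pm=\mp\tfrac12D\,(a_+-a_-)+G,\qquad a_+(t,0)=a_-(t,0).
\end{equation}
For $1<s\le2$, multiply by $|a_\pm|^{s-2}a_\pm$, add and integrate. The boundary terms cancel, and the terms containing $D$ have a favorable sign. So, for any source $G$,
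\begin{equation}\label{contr}
\|a(t)\|_s\le\|a(0)\|_s+2\int_0^t\|G\|_s\,dt',\qquad\|a\|_s^s:=\|a_+\|_s^s+\|a_-\|_s^s .
\end{equation}
Since $1-p+1/p=0$, Minkowski's inequality gives $\|G\|_p\le\|v\|_p^p$. Let $v^0/r$ be the solution of the linear damped equation with data $(f,g)$, and let $M(t)=\|v^0(t)\|_p$. Applying \eqref{contr} to the difference of the two solutions gives
\begin{equation}\label{duh}
\|v(t)\|_p\le\e M(t)+C\int_0^t\|v\|_p^p\,dt' .
\end{equation}

\subsection{Decay of the linear solution}
We claim that $M(t)\to0$. For $G=0$, \eqref{contr} bounds $\|a\|_{5/4}$, so by interpolation it suffices to show that $\|a(t)\|_2\to0$. By \eqref{contr} with $s=2$, it suffices to do so for a set of data dense in $L^2$. We may thus take $(v,j)=(w_t,-w_r)$, where $w_{tt}-w_{rr}+Dw_t=0$, $w(t,0)=0$, and $w$ has smooth data supported in some $(0,R')$.

We use a multiplier in the manner of Mochizuki--Nakazawa \cite{MN}. Let $\xi=t+R'+e$, $E=\int(w_t^2+w_r^2)\,dr=\frac12\|a\|_2^2$, and
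\[
H=E\ln\xi+\frac1\xi\int\Big(ww_t+\frac12\big(D+\xi^{-1}\big)w^2\Big)\,dr\ \ge\ \Big(\ln\xi-\frac12\Big)E .
\]
On the support of $w$ we have $D\ge1/(\xi\ln\xi)$, and differentiation gives
\[
H'=2\int\big(\xi^{-1}-D\ln\xi\big)w_t^2\,dr-\int\Big(\frac D{2\xi^2}+\frac1{\xi^3}\Big)w^2\,dr\le0 .
\]
Hence $E\to0$, which proves the claim.

\subsection{Conclusion}
Fix $\Lambda>0$ and consider $t<\min(T_\e,\Lambda\e^{1-p})$. By \eqref{duh}, the function $I(t)=\e^{-1}\int_0^t\|v\|_p^p\,dt'$ satisfies $I'\lesssim\e^{p-1}(M^p+I^p)$. As long as $I\le1$, Gronwall's inequality gives
\[
I(t)\lesssim e^{C\Lambda}\,\e^{p-1}\int_0^{\Lambda\e^{1-p}}M^p\,dt',
\]
and the right side tends to $0$ with $\e$. So for small $\e$ we have $I\le1$ and $\|v\|_p\lesssim\e$ on the whole interval. Finally, the H\"older, Hardy and Gagliardo--Nirenberg inequalities give
\[
\big\|r^{1-p}|v|^p\big\|_2\le\|v/r\|_2^{p-1}\|v\|_{2/(2-p)}\lesssim\|v_r\|_2\,\|v\|_p^{p-1}.
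\]
The energy therefore grows at most exponentially on this interval. Thus $T_\e\ge\Lambda\e^{1-p}$ for all small $\e$, and $\Lambda$ was arbitrary. \qed

\end{document}
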